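\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,mathtools,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\vprod}[1]{\langle #1\rangle}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ptmatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}

\begin{document}

\title[The sharp Weil bound for generalized Kloosterman sums]{The sharp Weil bound for generalized Kloosterman sums of integral and half-integral weight}
\author{Claude}
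\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an even lattice of any rank. We prove that the Kloosterman sums for the Weil representation of $L$ satisfy $|S_{\alpha,\beta}(m,n,c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$ for all indices and all moduli. This follows from a stronger bound whose constant is best possible for every $L$. The proof rests on an identity that reduces these sums to classical Kloosterman sums over an arithmetic progression. We also treat arbitrary matrix coefficients of congruence representations of level $N$. There the Weil bound holds with a loss of $N^{1/6+\ep}$, and the exponent $1/6$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi ix}$ and $e_c(x)=e(x/c)$. The first nontrivial estimate for the sum
\[
S(m,n,c)=\sum_{d(c)^\times}e_c(m\bar d+nd)
\]
is due to Kloosterman \cite{Kl}. Weil's theorem \cite{We} for prime moduli, combined with elementary arguments at prime powers, gives
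\[
|S(m,n,c)|\le\tau(c)(m,n,c)^{\frac12}c^{\frac12},
\]
where $\tau$ is the divisor function. We show that exactly the same inequality holds for the Kloosterman sums attached to the Weil representation of any even lattice.

Let $L$ be a nondegenerate even lattice with quadratic form $q$, signature $(b^+,b^-)$, rank $g$, determinant $\Delta$, and discriminant group $D=L'/L$. Let $\rho_{\alpha\beta}$, for $\alpha,\beta\in D$, be the coefficients of the Weil representation $\rho_L$ (see Section~\ref{sec:background}). Fix $k$ such that $\sigma=k+\frac12(b^--b^+)$ is an integer. Throughout, $c\ge1$, and $m,n$ are integers with
\[
\mu:=\frac m{2\Delta}\in\Z+q(\alpha),\qquad \nu:=\frac n{2\Delta}\in\Z+q(\beta).
\]
The generalized Kloosterman sum is
\begin{equation}\label{eq:def}
S_{\alpha,\beta}(m,n,c)=e^{-\pi ik/2}\sum_{d(c)^\times}\overline{\rho_{\alpha\beta}(\tilde\gamma)}\,e_c(\mu a+\nu d),
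\end{equation}
where $\gamma=\ptmatrix abcd\in\SL_2(\Z)$ and $\tilde\gamma=(\gamma,\sqrt{cz+d})$.

Andersen, Anderson, and Woodall \cite[Theorem~1.1]{AAW} estimated these sums when $g$ is odd and $m=m_0v^2$, with $(-1)^{(g-1)/2}m_0$ a fundamental discriminant and $(v,\Delta)=1$. They proved that
\begin{equation}\label{eq:AAW}
S_{\alpha,\beta}(m,n,c)\ll_L 2^{\omega(c)}\tau((v,c))(m_0n,c)^{\frac12}c^{\frac12}
\end{equation}
with an implied constant $|\Delta|^{O(g)}$, and they predicted a similar bound for even $g$. Here $\omega(c)$ counts the distinct prime factors of $c$.

Let $N_\alpha$ be the least positive integer with $N_\alpha\alpha=0$ in $D$ and $N_\alpha q(\alpha)\in\Z$. It divides $2\Delta$, so the integers $m_\alpha=N_\alpha\mu$ and $n_\beta=N_\beta\nu$ divide $m$ and $n$. Put
\[
h=\min\bigl(|cD+\Z\alpha|,\ |cD+\Z\beta|\bigr).
\]

\begin{theorem}\label{thm:main}
For every even lattice $L$ and all $\alpha,\beta,m,n,c$ we have
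\begin{equation}\label{eq:main}
|S_{\alpha,\beta}(m,n,c)|\le 2^{\omega(c)+\frac12}\,(m_\alpha,n_\beta,c)^{\frac12}\Bigl(\frac ch\Bigr)^{\frac12}.
\end{equation}
The same bound holds with $\tau(c)$ in place of $2^{\omega(c)+\frac12}$. In particular,
\[
|S_{\alpha,\beta}(m,n,c)|\le\tau(c)(m,n,c)^{\frac12}c^{\frac12}.
\]
\end{theorem}

Thus none of the hypotheses of \eqref{eq:AAW} is needed. The factor $\tau((v,c))$ disappears, $(m_0n,c)$ is replaced by a divisor of $(m,n,c)$, and the constant $|\Delta|^{O(g)}$ becomes $\sqrt{2/h}$. Note that $h=|\Delta|$ when $(c,\Delta)=1$. Our second result shows that the constant in \eqref{eq:main} is sharp, and that $(c/h)^{1/2}$ is the right scale.

\begin{theorem}\label{thm:sharp}
Let $L$ be any even lattice.
\begin{enumerate}
\item For each $w\ge1$, the factor $2^{w+\frac12}$ in \eqref{eq:main} is the smallest one that is valid for all moduli with $\omega(c)=w$.
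\item Given $\alpha,\beta,c$, either $S_{\alpha,\beta}(m,n,c)=0$ for all $m,n$, or the mean of $|S_{\alpha,\beta}(m,n,c)|^2$ over $\mu,\nu$ modulo $c$ is at least $\varphi(c)/h$.
\end{enumerate}
\end{theorem}

\begin{remark*}
For definite $L$, the diagonal sums with $m=n$ and $\alpha=\pm\beta$ occur in the Petersson formula for Jacobi forms. They were estimated by B\"ocherer and Kohnen \cite{BK} and by Bringmann \cite[Lemma~3.2]{Bri}, whose bound gives $S_{\alpha,\pm\alpha}(m,m,c)\ll(m,c)c^{1/2+\ep}$. For the diagonal sums in rank one, Assing \cite[Lemma~2.2]{As} has a bound of the same shape as \eqref{eq:main}. Williams \cite{Wi} uses the Weil representation to study the sums attached to powers of the eta multiplier.
\end{remark*}

Theorem~\ref{thm:main} concerns the standard basis of $\C[D]$. One would like to know what happens for other vectors and other representations. Let $\rho$ be a finite-dimensional unitary congruence representation of $\Mp_2(\Z)$ of level $N$, in the sense of Section~\ref{sec:weil}. Let $\mu,\nu\in\Q$, and let $\bw,\bv$ be unit eigenvectors of $\rho(T)$ with eigenvalues $e(\mu),e(\nu)$. With an inner product that is linear in the first variable, define
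\[
S^\rho_{\bw,\bv}(\mu,\nu,c)=\sum_{d(c)^\times}\bigl(\bw,\rho(\tilde\gamma)\bv\bigr)\,e_c(\mu a+\nu d).
\]
We write $(\mu,\nu,c)$ for the greatest common divisor of $c$ and the numerators of $\mu$ and $\nu$.

\begin{theorem}\label{thm:vectors}
With an implied constant depending only on $\ep>0$, we have
\[
S^\rho_{\bw,\bv}(\mu,\nu,c)\ll_\ep 2^{\omega(c)}(N^2,c^3)^{\frac1{12}+\ep}(\mu,\nu,c)^{\frac12}c^{\frac12}.
\]
Consequently
\[
S^\rho_{\bw,\bv}(\mu,\nu,c)\ll_\ep(\mu,\nu,c)^{\frac12}c^{\ep}\min\bigl(N^{\frac16}c^{\frac12},\,c^{\frac34}\bigr).
\]
Neither of the exponents $\frac16$ and $\frac34$ can be lowered, even for Weil representations.
\end{theorem}

\begin{remark*}
For Kloosterman sums twisted by a Dirichlet character of conductor $N$, Knightly and Li \cite[Section~9]{KL} proved the Weil bound with a loss of $N^{1/4}\prod_{p\mid N}p^{1/4}$, and showed by example that some loss is necessary. In that scalar setting, the cubic stationary point behind the exponent $\frac16$ is familiar from the work of Cochrane and Zheng \cite{CZ}. A Weil bound for congruence subgroups, with unspecified dependence on the level, appears in \cite[Lemma~3.5]{AR}.
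\end{remark*}

Section~\ref{sec:identity} states an identity for $S_{\alpha,\beta}(m,n,c)$ and derives Theorems~\ref{thm:main} and \ref{thm:sharp} from it. After the preparations of Section~\ref{sec:background}, the identity is proved in Section~\ref{sec:proof}. Section~\ref{sec:vectors} contains the proof of Theorem~\ref{thm:vectors}.

\section{The exponential sum identity}\label{sec:identity}

The proof of \eqref{eq:AAW} generalizes Kohnen's identity \cite[Proposition~5]{Ko}, which converts Kloosterman sums of half-integral weight into sums over roots of a quadratic congruence. We instead reduce \eqref{eq:def} to a classical Kloosterman sum over one arithmetic progression. Such progressions appear, one prime at a time, in the diagonal computations of \cite{BK,Bri,As}. The coset $y_0+cD$ below is the one in the formulas of Scheithauer \cite{Sch} and Str\"omberg \cite{St} for $\rho_L$; we prove what we need about it directly.

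Let $D[c]=\{\xi\in D:c\xi=0\}$ and $Q=c^g|D[c]|$. By Lemma~\ref{lem:y0} we may fix $y_0\in L'$ with
\begin{equation}\label{eq:y0}
2y_0\in L\quad\text{and}\quad cq(\xi)\equiv\vprod{y_0,\xi}\pmod 1\ \text{ for all }\xi\in D[c].
\end{equation}
By Lemma~\ref{lem:gauss} there is an integer $j$ such that
\[
\sum_{r\in L/cL}e_c(q(y_0+r))=e_8(j)\sqrt Q.
\]
Let $t$ be the order of $\beta$ in $D/cD$, so that $t\mid c$. Suppose that
\begin{equation}\label{eq:d0}
\alpha-d_0\beta\in y_0+cD\quad\text{for some integer $d_0$ prime to $c$}.
\end{equation}
Choose representatives $\alpha,\beta\in L'$ with $\alpha-d_0\beta-y_0\in cL'$. Since $t\beta\in L+cL'$, there is a vector $\beta^*\in\beta+\frac ctL'$ with $t\beta^*\in L$. Set
\[
\alpha^*=y_0+d_0\beta^*,\qquad \mu^*=\mu-q(\alpha)+q(\alpha^*),\qquad \nu^*=\nu-q(\beta)+q(\beta^*).
\]
Since $2t\alpha^*$ and $t\beta^*$ lie in $L$, we have $\mu^*,\nu^*\in\frac1{4t}\Z$.

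\begin{theorem}\label{thm:identity}
If \eqref{eq:d0} fails then $S_{\alpha,\beta}(m,n,c)=0$. If it holds then
\[
S_{\alpha,\beta}(m,n,c)=\frac{i^{-\sigma}e_c(\vprod{\alpha,\beta}-\vprod{\alpha^*,\beta^*})}{\sqrt{|cD|}}\,K,\qquad
K=\sum_{\substack{d(c)^\times\\ d\equiv d_0(t)}}\pfrac Qd e_8(-jd)\,e_c(\mu^*\bar d+\nu^*d).
\]
Here the representatives $d$ are odd and positive, and $d\bar d\equiv1\pmod{8ct}$.
\end{theorem}

The size of $K$ is determined locally. For a prime $p$, let $[x]_p=|x|_p^{-1}$ be the $p$-part of $x\in\Q$. Let $\psi_p$ be the character of $\Q_p/\Z_p$ that agrees with $e(x)$ on $\Z[1/p]$, and give $\Z_p$ measure $1$. By quadratic reciprocity,
\[
\pfrac Qd e_8(-jd)=\prod_{p\mid2c}\chi_p(d),
\]
where $\chi_p(d)=\bigl(\frac d{[Q]_p}\bigr)$ for odd $p$, and $\chi_2(d)$ is $e_8(-jd)$ times a Dirichlet character modulo $8$. For $p\mid c$ let $X_p=\Z_p^\times\cap(d_0+t\Z_p)$ and
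\[
K_p=[c]_p\int_{X_p}\chi_p(x)\,\psi_p\Bigl(\frac{\mu^*x^{-1}+\nu^*x}c\Bigr)dx.
\]
Let $G$ be the positive generator of the group $\mu^*\Z+\nu^*\Z+(c/t^2)\Z$. Put $\kappa_2=2\sqrt2$, and $\kappa_p=2$ for odd $p$.

\begin{theorem}\label{thm:local}
We have $|K|=\prod_{p\mid c}|K_p|$ and
\[
|K_p|\le\min\bigl([c/t]_p,\ \kappa_p[cG]_p^{1/2}\bigr).
\]
If $p$ is odd and $p\mid t$, then $|K_p|$ is either $0$ or exactly $[cG]_p^{1/2}$.
\end{theorem}

When $p\nmid2t$, the factor $K_p$ is an ordinary Kloosterman sum, possibly twisted by the Legendre symbol. We now deduce the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:d0}. Let $t'$ be the order of $\alpha$ in $D/cD$. Since $2\alpha=2d_0\beta$ in $D/cD$, we have $t/(2,t)=t'/(2,t')$. So $t/t'\in\{\frac12,1,2\}$, and $t_0=\min(t,t')$ divides both $t$ and $t'$. As $t'\mid N_\alpha$ and $t\mid N_\beta$, we obtain
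\[
h=t_0|cD|,\qquad t_0\mid(N_\alpha,N_\beta),\qquad t\mid 2N_\alpha.
\]
Now $\alpha^*-\alpha\in\frac ctL'$ and $2N_\alpha(\alpha^*+\alpha)\in L$, so
\begin{equation}\label{eq:cong}
N_\alpha\mu^*-m_\alpha=\tfrac14\vprod{\alpha^*-\alpha,\,2N_\alpha(\alpha^*+\alpha)}\in\tfrac c{4t}\Z.
\end{equation}
In the same way $N_\beta\nu^*-n_\beta\in\frac c{4t}\Z$.

Let $E=(m_\alpha,n_\beta,c)$. We claim that for each $p\mid c$,
\begin{equation}\label{eq:claim}
|K_p|\le\kappa_p[cE/t_0]_p^{1/2}.
\end{equation}
If $[E]_p\ge[c/4t]_p$, then $|K_p|\le[c/t]_p\le[4cE/t]_p^{1/2}\le2[cE/t_0]_p^{1/2}$. Otherwise $[E]_p$ equals $[m_\alpha]_p$ or $[n_\beta]_p$. In the first case \eqref{eq:cong} gives $[N_\alpha\mu^*]_p=[E]_p$, whence $[G]_p\le[\mu^*]_p\le[E/t_0]_p$. The second case is identical. So \eqref{eq:claim} follows from Theorem~\ref{thm:local}.

Multiplying over $p\mid c$ gives \eqref{eq:main}. Finally, $\kappa_p\le\tau([c]_p)$ unless $[c]_p=2$, and in that case $|K_2|\le1\le[cE/t_0]_2^{1/2}$. This proves the bound with $\tau(c)$.
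\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Take $\alpha=\beta=0$. Let $c$ be the $2l$-th power of the product of the first $w$ primes, and let $\mu=\nu=u$ be an integer prime to $c$. For large $l$ we can take $y_0=\alpha^*=\beta^*=0$. Then $t=1$, $h=|cD|$, and $(m_\alpha,n_\beta,c)=1$. The units $u_p=up^{2l}/c\in\Z_p^\times$ can be prescribed independently modulo $p^{2l}$.

Translating $x$ by $p^l\Z_p$ shows that only those $x$ with $x^2\equiv1\pmod{p^l}$ contribute to $K_p$. Since $x+x^{-1}=\pm2+x^{-1}(x\mp1)^2$, for $l\ge4$ we get
\begin{align*}
K_p&=p^l\sum_\pm\chi_p(\pm1)\,\psi_p(\pm2u_p/p^{2l})\qquad(p\text{ odd}),\\
K_2&=2^l\sum_\pm\chi_2(\pm1)(1+i^{\pm u_2})\,\psi_2(\pm2u_2/2^{2l}).
\end{align*}
As $u_p$ runs over $1+4p\Z_p$, the ratio of the two terms is a constant times $\psi_p(4u_p/p^{2l})$, so it comes within $o(1)$ of $1$ as $l\to\infty$. For suitable $u$ we therefore have $|K|=(2^{w+\frac12}+o(1))\sqrt c$.

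(2) Assume \eqref{eq:d0}. By Theorem~\ref{thm:identity} and orthogonality, the mean square equals $\varphi(c)/(\varphi(t)|cD|)$. Since $t$ is $t_0$ or $2t_0$, we have $\varphi(t)\le t_0$.
\end{proof}

\section{Background}\label{sec:background}

\subsection{Lattices and discriminant groups}
We write $q(x)=\frac12\vprod{x,x}$, and $L'$ is the lattice dual to $L$ under $\vprod{\cdot,\cdot}$. The induced pairing $D\times D\to\Q/\Z$ is perfect. The annihilator of $D[c]$ is $cD$, and $|D[c]|\,|cD|=|D|$.

\begin{lemma}\label{lem:y0}
There is a vector $y_0\in L'$ satisfying \eqref{eq:y0}. If $c$ is odd, we can take $y_0=0$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto cq(\xi)$ is a homomorphism $D[c]\to\Q/\Z$. It vanishes on $D[c]\cap2D$, because if $\xi=2\xi'$ then $cq(\xi)=\vprod{c\xi,\xi'}$. So it extends to a character of $D/2D$, which is given by pairing with an element of $D[2]$. If $c$ is odd then $D[c]\subseteq2D$.
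\end{proof}

\subsection{The Weil representation}\label{sec:weil}
The group $\Mp_2(\Z)$ consists of the pairs $(\gamma,\pm\sqrt{cz+d})$ with $\gamma\in\SL_2(\Z)$. Its generators $T=(\ptmatrix1101,1)$ and $S=(\ptmatrix0{-1}10,\sqrt z)$ act on the orthonormal basis $\{\e_\beta\}$ of $\C[D]$ by
\[
\rho_L(T)\e_\beta=e(q(\beta))\e_\beta,\qquad
\rho_L(S)\e_\beta=\frac{i^{(b^--b^+)/2}}{\sqrt{|D|}}\sum_{\alpha\in D}e(-\vprod{\alpha,\beta})\e_\alpha.
\]
We let $\rho_{\alpha\beta}(\tilde\gamma)$ be the coefficient of $\e_\alpha$ in $\rho_L(\tilde\gamma)\e_\beta$. For $c>0$, Shintani's formula \cite[Proposition~1.6]{Sh} (see also \cite[Chapter~1]{Bru}) reads
\begin{equation}\label{eq:shintani}
\rho_{\alpha\beta}(\tilde\gamma)=\frac{i^{(b^--b^+)/2}}{c^{g/2}\sqrt{|D|}}\sum_{r\in L/cL}e_c\bigl(aq(\alpha+r)-\vprod{\beta,\alpha+r}+dq(\beta)\bigr).
\end{equation}

The multiplier of the Dedekind eta function is a character $\chi_\eta$ of $\Mp_2(\Z)$. For $c,d>0$ it is given by \cite[Chapter~4]{Kn}
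\begin{equation}\label{eq:eta}
\chi_\eta(\tilde\gamma)=e_{24}\bigl((a+d)c-bd(c^2-1)\bigr)\times
\begin{cases}
\pfrac dc e_8(-c)&\text{if $c$ is odd},\\
\pfrac cd e_8(d-1-cd)&\text{if $c$ is even}.
\end{cases}
\end{equation}
We call $\rho$ a \emph{congruence representation of level $N$} if $\rho=\rho_0$ or $\rho=\rho_0\otimes\chi_\eta$, where $\rho_0$ factors through $\SL_2(\Z/24N\Z)$.

This includes $\rho_L$, with $N$ the least positive integer such that $Nq(L')\subseteq\Z$. Indeed, for even $g$ it is well known that $\rho_L$ factors through $\SL_2(\Z/N\Z)$. For odd $g$, both $\rho_L$ and $\chi_\eta$ send $S^4$ to $-1$ and are trivial on the lift of $\Gamma(24N)$ defined by the theta multiplier (see \cite{St}).

\subsection{Gauss sums}
For $y\in L'$ and $a\in\Z$ define
\[
\mathcal G(a,y)=\sum_{r\in L/cL}e_c(aq(y+r)).
\]
This depends on $y$ only through its class in $D$.

\begin{lemma}\label{lem:gauss}
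If $(a,c)=1$, then $\mathcal G(a,y)=0$ unless $y\in y_0+cD$. There is an integer $j$ such that
\[
\mathcal G(a,y_0)=\pfrac Qa e_8(ja)\sqrt Q\qquad\text{for all $a>0$ prime to $2c$}.
\]
\end{lemma}

\begin{proof}
We have
\[
|\mathcal G(a,y)|^2=\sum_{s\in L/cL}e_c\bigl(aq(s)+a\vprod{y,s}\bigr)\sum_{r\in L/cL}e_c(a\vprod{r,s})
=c^g\sum_{\xi\in D[c]}e\bigl(a\vprod{y+y_0,\xi}\bigr),
\]
since the sum over $r$ forces $s=c\xi$ with $\xi\in D[c]$. The right side is $Q$ if $y\in y_0+cD$, and $0$ otherwise.

To find the argument we use the classical four squares trick. Let $W$ be the matrix of multiplication by a quaternion with integer coordinates and norm $4c-1$. Then $W^TW=(4c-1)I$, and each row of $W$ has odd sum. Since $2y_0\in L$ and $(\det W,c)=1$, the matrix $W$ permutes $((y_0+L)/cL)^4$. It multiplies $q(x_1)+\dots+q(x_4)$ by $4c-1$. As $q(y_0+L)\subseteq\frac14\Z$, it follows that
\[
\mathcal G(1,y_0)^4=\mathcal G(4c-1,y_0)^4=\overline{\mathcal G(1,y_0)}^{\,4}.
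\]
Hence $\mathcal G(1,y_0)=e_8(j)\sqrt Q$ for some $j$. Now apply the automorphism $e(\frac1{8c})\mapsto e(\frac a{8c})$ of $\Q(e(\frac1{8c}))$. Every prime factor of $Q$ divides $c$, and $\sqrt Q$ is sent to $\pfrac Qa\sqrt Q$.
\end{proof}

In local arguments we write $\psi=\psi_p$ and $|x|=|x|_p$ for $x\in\Q_p$.

\begin{lemma}\label{lem:gauss-p}
Let $\phi_1,\phi_2\in\Q_p$ and $s\ge0$. The integral $\int_{p^s\Z_p}\psi(\phi_1z+\frac12\phi_2z^2)\,dz$ has absolute value at most $|\phi_2|^{-1/2}$. It vanishes unless $|2(\phi_1+\phi_2z)|\le p^s$ for some $z\in p^s\Z_p$.
\end{lemma}

\begin{proof}
By scaling, assume $s=0$. The integrand restricts to a character of $H=\{z\in\Z_p:\phi_2z\in\Z_p\}$, and the squared absolute value of the integral is the integral of this character over $H$. This gives the bound. Suppose the character is trivial. If $\phi_2\in\Z_p$, then $2\phi_1\in\Z_p$. If not, then $\frac12\phi_2z^2\in\Z_p$ on $H$, and so $\phi_1\in\phi_2\Z_p$.
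\end{proof}

We use two estimates of Weil \cite{We}. If $\chi$ is a Dirichlet character modulo $p$ and $p\nmid(a,b)$, then
\begin{equation}\label{eq:weil1}
\Bigl|\sum_{x(p)^\times}\chi(x)e_p(a\bar x+bx)\Bigr|\le2\sqrt p.
\end{equation}
If $p\ge5$ and $f\in\mathbb F_p[x]$ has degree $1$, $2$, or $3$, then
\begin{equation}\label{eq:weil2}
\Bigl|\sum_{x(p)}e_p(f(x))\Bigr|\le2\sqrt p.
\end{equation}

\section{Proof of Theorems~\ref{thm:identity} and \ref{thm:local}}\label{sec:proof}

\subsection{The identity}
In \eqref{eq:def} take $d$ odd and positive, and take $a>0$ with $ad\equiv1\pmod{8ct}$. Since $\vprod{\beta,r}\equiv ad\vprod{\beta,r}\pmod c$ for $r\in L$, the sum in \eqref{eq:shintani} equals
\[
e_c\bigl(aq(\alpha)-\vprod{\alpha,\beta}+dq(\beta)\bigr)\sum_{r\in L/cL}e_c\bigl(aq(r)+a\vprod{\alpha-d\beta,r}\bigr).
\]
The last sum is $e_c(-aq(y))\mathcal G(a,y)$ for any $y\in\alpha-d\beta+cL'$. By Lemma~\ref{lem:gauss} it vanishes unless $\alpha-d\beta\in y_0+cD$, that is, unless \eqref{eq:d0} holds and $d\equiv d_0\pmod t$.

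In that case take $y=\alpha^*-d\beta^*=y_0-(d-d_0)\beta^*$, which lies in $y_0+L$. This choice is allowed because
\[
y-(\alpha-d\beta)=(y_0+d_0\beta-\alpha)+(d-d_0)(\beta-\beta^*)\in cL'.
\]
Since $t\vprod{\alpha^*,\beta^*}$ and $2tq(\beta^*)$ are integers,
\[
aq(y)\equiv aq(\alpha^*)-\vprod{\alpha^*,\beta^*}+dq(\beta^*)\pmod c.
\]
Also $\pfrac Qa e_8(ja)=\pfrac Qd e_8(jd)$ and $Q/(c^g|D|)=1/|cD|$. Lemma~\ref{lem:gauss} now gives
\[
\rho_{\alpha\beta}(\tilde\gamma)=\frac{i^{(b^--b^+)/2}}{\sqrt{|cD|}}\pfrac Qd e_8(jd)\,
e_c\bigl(a(\mu-\mu^*)+d(\nu-\nu^*)-\vprod{\alpha,\beta}+\vprod{\alpha^*,\beta^*}\bigr).
\]
Inserting this in \eqref{eq:def} proves Theorem~\ref{thm:identity}.\qed

\subsection{The local factors}
Let $U_0=\Z_p^\times$, and let $U_s=1+p^s\Z_p$ for $s\ge1$. For $A,B\in\Q_p$ we put
\[
R=\max(1,|A|,|B|).
\]
The next two lemmas are versions of the classical estimates at prime powers, with the constants that we need.

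\begin{lemma}\label{lem:coset}
Let $s\ge1$, with $s\ge2$ if $p=2$. Let $X$ be a coset of $U_s$ in $U_0$, and let $I=\int_X\psi(A/x+Bx)\,dx$. Then either $I=0$ or
\[
|I|=\min(p^{-s},|2A|^{-\frac12})=\min(p^{-s},|2B|^{-\frac12}).
\]
\end{lemma}

\begin{proof}
Let $f$ be the integrand and let $w_z(x)=1/(x(x+z))$. Then
\[
|I|^2=\int_{p^s\Z_p}\int_Xf(x+z)\overline{f(x)}\,dx\,dz,\qquad f(x+z)\overline{f(x)}=\psi(Bz-Az\,w_z(x)).
\]
For $x,x'\in X$ we have $|w_z(x)-w_z(x')|=|x-x'|\,|x+x'+z|=|2(x-x')|$. Thus $w_z$ maps $X$ bijectively onto a coset of $2p^s\Z_p$, scaling the measure by a constant. So the inner integral vanishes unless $z$ lies in the group $H=\{z\in p^s\Z_p:2p^sAz\in\Z_p\}$. For $z\in H$ the product $f(x+z)\overline{f(x)}$ is independent of $x$, and hence is a character of $H$. Therefore $|I|^2$ is $0$ or $p^{-s}\operatorname{vol}(H)=\min(p^{-2s},|2A|^{-1})$. The substitution $x\mapsto1/x$ exchanges $A$ and $B$.
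\end{proof}

\begin{lemma}\label{lem:local}
If $p$ is odd, let $\chi$ be a character of $U_0/U_1$. If $p=2$, let $\chi$ be a character of $U_0/U_3$ times $\psi(jx/8)$, for some $j\in\Z$. Then for any $s\ge0$ and any coset $X$ of $U_s$ in $U_0$,
\[
\Bigl|\int_X\chi(x)\psi(A/x+Bx)\,dx\Bigr|\le\kappa_pR^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $p$ be odd. For $s\ge1$ apply Lemma~\ref{lem:coset}. Suppose $s=0$. The bound is trivial if $R=1$, and it is \eqref{eq:weil1} if $R=p$. If $R\ge p^2$, translation by $(R/p)\Z_p$ shows that a class $x$ modulo $p$ contributes only if $|B-A/x^2|<R$. There are at most two such classes, and each contributes at most $R^{-1/2}$ by Lemma~\ref{lem:coset}.

Let $p=2$. The bound is trivial for $R\le32$, since $U_0$ has measure $\frac12$. Suppose $R\ge64$. As $\chi(x+4)=\pm\chi(x)$, on each class modulo $4$ the function $\chi$ is a constant times $1$ or $\psi(x/8)$. Replacing $B$ by $B+\frac18$ does not change $R$. So by Lemma~\ref{lem:coset}, the part of $X$ in each of the two classes contributes at most $\sqrt2R^{-1/2}$.
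\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The summand of $K$ is a function on $(\Z/8ct\Z)^\times$. Since $e(x)=\prod_p\psi_p(x)$ for $x\in\Q$, it is a product of local factors over $p\mid2c$. For $d\equiv d_0\pmod t$ it is a constant multiple of the summand of \eqref{eq:def}, so it depends only on $d$ modulo $c$. In particular, its factor at $2$ is a constant of absolute value $1$ when $c$ is odd. Averaging over $d$ modulo $8ct$ and using the Chinese remainder theorem, we get $|K|=\prod_{p\mid c}|K_p|$.

Take $A=\mu^*/c$ and $B=\nu^*/c$. Then
\[
[cG]_p^{1/2}=\min\bigl([c/t]_p,\ [c]_pR^{-\frac12}\bigr).
\]
The bound $|K_p|\le[c/t]_p$ is trivial, and Lemma~\ref{lem:local} gives $|K_p|\le\kappa_p[c]_pR^{-1/2}$. If $p\mid t$ is odd, then $\chi_p$ is constant on $X_p$, and Lemma~\ref{lem:coset} gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:vectors}}\label{sec:vectors}

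We will bound $S^\rho_{\bw,\bv}$ by the norm of a bilinear form that factors over the primes. We begin with two local lemmas. All implied constants in this section are absolute unless a dependence on $\ep$ is shown.

\subsection{Sums twisted by a character}

\begin{lemma}\label{lem:twisted}
Let $P\ge p$ be a power of $p$, and let $\theta$ be a character of $U_0/(1+P\Z_p)$. Put $F(u)=\theta(u)\psi(A/u+Bu)$. Then for every $r\ge0$,
\[
\Sigma_r:=\sum_{X\in U_0/U_r}\Bigl|\int_XF(u)\,du\Bigr|\ll R^{-\frac12}\max\bigl(P^{\frac16},p^{\frac r2}\bigr).
\]
\end{lemma}

\begin{proof}
Write $R=p^\lambda$. Note that $\Sigma_r\le\Sigma_{r+1}\le1$. So we may assume that $r<\lambda$, and that $r\le\lambda-10$ if $p\le3$. If $\lambda=1$, then $r=0$. In that case the integral vanishes unless $\theta$ is trivial on $U_1$, and then Lemma~\ref{lem:local} applies. We therefore assume $\lambda\ge2$. After replacing $u$ by $1/u$ if necessary, we have $|B|=R$.

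Choose $\ell\in\Q_p$ with $|\ell|\le P$ and $\theta(\exp z)=\psi(\ell z)$ for $z\in2p\Z_p$. Put
\[
\phi_1(u)=Bu-A/u+\ell,\qquad \phi_i(u)=Bu+(-1)^iA/u\quad(i\ge2).
\]
For $z\in2p\Z_p$ we have
\begin{equation}\label{eq:taylor}
F(u\exp z)=F(u)\,\psi\Bigl(\sum_{i\ge1}\phi_i(u)\frac{z^i}{i!}\Bigr),\qquad
\phi_1(u\exp z)=\sum_{i\ge0}\phi_{i+1}(u)\frac{z^i}{i!}.
\end{equation}
Let $s=\max(r,\lceil\lambda/3\rceil)$ if $p\ge5$, and $s=\max(r,\lceil\lambda/3\rceil+1)$ if $p\le3$. Then $s<\lambda$, and $s\le\lambda-5$ if $p\le3$. For $z\in p^s\Z_p$ we have $R|z^2/2|\le p^s$, and $R|z^i/i!|\le1$ for $i\ge3$. By \eqref{eq:taylor} and Lemma~\ref{lem:gauss-p}, the integral of $F$ over $uU_s$ has absolute value at most $|\phi_2(u)|^{-1/2}$, and it vanishes unless $uU_s$ meets
\[
Y=\{u\in U_0:|2\phi_1(u)|\le p^s\}.
\]
Factor $u\phi_1(u)=B(u-u_1)(u-u_2)$ over $\overline{\Q}_p$. Then
\begin{equation}\label{eq:roots}
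|u-u_1|\,|u-u_2|\le p^{s-\lambda}/|2|\qquad\text{for }u\in Y.
\end{equation}

\emph{Case 1: $P<|2|R$.} For $u\in Y$ we have
\[
|2u-u_1-u_2|=|2u+\ell/B|=|2|,\qquad |\phi_2(u)|=|2Bu+\ell-\phi_1(u)|=|2|R.
\]
By \eqref{eq:roots}, $Y$ is covered by two balls of radius $O(p^{s-\lambda})$. Each ball either lies in one coset of $U_s$ or is a union of such cosets. Hence $\Sigma_r\le\Sigma_s\ll R^{-1/2}+p^{s-\lambda}$. This is $O(R^{-1/2}p^{r/2})$, because $r<\lambda$ and $\lceil\lambda/3\rceil\le\lambda/2$.

\emph{Case 2: $P\ge|2|R$.} It suffices to prove that $\Sigma_r\ll R^{-1/3}+R^{-1/2}p^{r/2}$. Distances in $\Z_p$ are integral powers of $p$. So by \eqref{eq:roots}, $Y$ is covered by two balls of radius at most $p^{-\lceil(\lambda-s)/2\rceil}/|2|$. Thus
\[
\Sigma_r\le\Sigma_s\ll p^{-s}+p^{-\lceil(\lambda-s)/2\rceil}.
\]
This is enough if $s=r$, if $p\le3$, or if $\lambda\not\equiv1\pmod3$.

There remains the case $p\ge5$, $\lambda=3l+1$, $s=l+1$, with $l\ge\max(1,r)$. Here $Y$ lies in at most two cosets $uU_l$, and only these contribute to $\Sigma_l$. For $z\in p^l\Z_p$ the terms with $i\ge4$ in the first series of \eqref{eq:taylor} are integral, so
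\[
\int_{uU_l}F=p^{-l}F(u)\int_{\Z_p}\psi(f(z))\,dz,\qquad f(z)=\sum_{i=1}^3\phi_i(u)\frac{(p^lz)^i}{i!}.
\]
Since $|\phi_2(u)+\phi_3(u)|=R>p^{3l}$, we can write $f=p^{-\delta}f_0$, where $\delta\ge1$ and $f_0\in\Z_p[z]$ is nonconstant modulo $p$. If $\delta=1$, the last integral is at most $2p^{-1/2}$ in absolute value by \eqref{eq:weil2}. If $\delta\ge2$, translation by $p^{\delta-1}\Z_p$ shows that only the zeros of $f_0'$ modulo $p$ contribute, so it is at most $2/p$. Therefore $\Sigma_r\le\Sigma_l\le4p^{-l-1/2}\le4R^{-1/3}$.
\end{proof}

\subsection{A bilinear form}
Let $d^\times x$ be the Haar probability measure on $U_0$.

\begin{lemma}\label{lem:bilinear}
Let $P\ge p$ be a power of $p$, and let $C\in\Q_p$ with $|C|\le P$. On $L^2(U_0/(1+P\Z_p))$, the form
\[
\mathcal B(f_1,f_2)=\iint f_1(x)\overline{f_2(y)}\,\psi\Bigl(A\frac xy+B\frac yx+Cxy\Bigr)d^\times x\,d^\times y
\]
satisfies
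\[
\|\mathcal B\|\ll R^{-\frac14}\qquad\text{and}\qquad\|\mathcal B\|\ll R^{-\frac12}\max\bigl(P^{\frac16},|C|^{\frac12}\bigr).
\]
\end{lemma}

\begin{proof}
For the first bound we may assume by symmetry that $|B|=R>1$. Let $\mathcal T$ be the operator on $L^2(U_0)$ with the given kernel. The kernel of $\mathcal T\mathcal T^*$ is
\[
\int\psi\Bigl(\frac{B(y-y')}x+\Bigl(\frac Ay-\frac A{y'}+C(y-y')\Bigr)x\Bigr)d^\times x\ll|B(y-y')|^{-\frac12},
\]
by Lemma~\ref{lem:local}. Since $\int_{\Z_p}|z|^{-1/2}dz\le2$, Schur's test gives $\|\mathcal T\|^2\ll R^{-1/2}$.

For the second bound let $p^r=\max(1,|C|)$, and decompose the space into eigenspaces for translation by $U_r$. The kernel is invariant under $(x,y)\mapsto(ux,uy)$ for $u\in U_r$, so we may assume that $f_1$ and $f_2$ lie in the same eigenspace. Then $f_i=\bar\theta F_i$, where $\theta$ is a character of $U_0/(1+P\Z_p)$ and $F_1,F_2$ are $U_r$-invariant. Setting $y=xu$ gives
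\[
\mathcal B(f_1,f_2)=\int\theta(u)\psi(A/u+Bu)\Phi(u)\,d^\times u,\qquad
\Phi(u)=\int F_1(x)\overline{F_2(xu)}\psi(Cx^2u)\,d^\times x.
\]
The function $\Phi$ is constant on cosets of $U_r$, and $|\Phi|\le\|f_1\|\|f_2\|$. Now apply Lemma~\ref{lem:twisted}.
\end{proof}

\subsection{The upper bound}
Let $N_1=24N$ and $M=N_1c$. Since $\rho(T)^{N_1}=1$, we have $\mu,\nu\in\frac1{N_1}\Z$. Write $S^\rho_{\bw,\bv}$ as $\varphi(c)$ times an average over $d\in(\Z/M\Z)^\times$. Take $d>0$, and choose $a$ with $ad\equiv1\pmod{Mc}$, so that $M\mid b$ and $a\equiv d\pmod{24}$.

By \eqref{eq:eta} and quadratic reciprocity, $\chi_\eta(\tilde\gamma)$ is then $\pfrac cd$ times a function of $d$ modulo $24$ of absolute value $1$. Expand this function in the eight Dirichlet characters modulo $24$, all of which are real. For some real character $\chi$ modulo $M$ we obtain
\[
|S^\rho_{\bw,\bv}(\mu,\nu,c)|\le8\varphi(c)|J|,\qquad
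J=\frac1{\varphi(M)}\sum_{d(M)^\times}\chi(d)\Bigl(\bw,\rho_0\ptmatrix{\bar d}0cd\bv\Bigr)e_c(\mu\bar d+\nu d),
\]
where inverses are now taken modulo $M$.

Put $d=\bar xy$ and average over $x,y\in(\Z/M\Z)^\times$. With $H(x)=\ptmatrix{\bar x}00x$ we have
\[
\begin{pmatrix}\bar d&0\\c&d\end{pmatrix}\equiv H(x)^{-1}\begin{pmatrix}1&0\\cxy&1\end{pmatrix}H(y)\pmod M.
\]
Choose an orthonormal basis of eigenvectors of $\rho_0\ptmatrix1011$, with eigenvalues $e(-\xi_i)$, where $\xi_i\in\frac1{N_1}\Z$. Let $f_i(x)$ and $f_i'(y)$ be the coordinates of $\rho_0(H(x))\bw$ and $\rho_0(H(y))\bv$. These are functions on $(\Z/N_1\Z)^\times$, and $\sum_i\|f_i\|^2=\sum_i\|f_i'\|^2=1$ for the probability measure. We have
\[
J=\sum_i\frac1{\varphi(M)^2}\sum_{x,y(M)^\times}f_i(x)\overline{f_i'(y)}\,\chi(xy)\,e\Bigl(\frac{\mu x\bar y+\nu\bar xy}c+\xi_icxy\Bigr).
\]
By the Cauchy--Schwarz inequality, $|J|$ is at most the largest norm of these bilinear forms. Fix one of them. By the Chinese remainder theorem it is a tensor product of local forms $\mathcal B_p$ over $p\mid M$, so its norm is $\prod_p\|\mathcal B_p\|$. Apart from the local component of $\chi(xy)$, the form $\mathcal B_p$ has the kernel of Lemma~\ref{lem:bilinear}, with
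\[
A=\mu/c,\qquad B=\nu/c,\qquad C=\xi_ic.
\]
Put $P=[N_1]_p$ and $R_0=\min(R,[c]_p)=[c/(\mu,\nu,c)]_p$. There are three cases.
\begin{enumerate}
\item If $p\nmid c$, we use $\|\mathcal B_p\|\le1$.
\item If $p\mid c$ and $p\nmid N_1$, the local functions are constant and $C\in\Z_p$. Lemma~\ref{lem:local} gives $\varphi([c]_p)\|\mathcal B_p\|\le2[c]_pR_0^{-1/2}$.
\item If $p\mid(c,N_1)$, the local component of $\chi$ is defined modulo $P$, since it is real and $8\mid N_1$. We absorb it into the functions. If $P^2\le[c]_p^3$, then $|C|\le P/[c]_p\le P^{1/3}$, and we use the second bound of Lemma~\ref{lem:bilinear}. Otherwise we use the first, together with $R^{-1/4}\le R_0^{-1/2}[c]_p^{1/4}$. Either way,
\[
\|\mathcal B_p\|\ll R_0^{-\frac12}\min\bigl(P^{\frac16},[c]_p^{\frac14}\bigr).
\]
\end{enumerate}
The product of the implied constants in the third case is $O_\ep((N,c)^\ep)$. Multiplying the local bounds proves the upper bound in Theorem~\ref{thm:vectors}.

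\subsection{The exponents are optimal}
For the exponent $\frac16$ we realize the example of Knightly and Li \cite[Section~9]{KL} inside a Weil representation. Let $p\ge5$ and $c=p^3$. Let $L=\Z^2$ with $q(x,y)=cxy$, which has level $N=c$. For $\alpha=(u/c,0)$ and $\beta=(u'/c,0)$, formula \eqref{eq:shintani} shows that $\rho_{\alpha\beta}(\tilde\gamma)$ is $1$ if $u\equiv du'\pmod c$, and $0$ otherwise. Let $\theta$ be a character modulo $c$ with $\theta(\exp z)=\psi_p(-2z/c)$ for $z\in p\Z_p$, and put
\[
\bv=\bw=\varphi(c)^{-\frac12}\sum_{u(c)^\times}\theta(u)\e_{(u/c,0)}.
\]
Then
\[
S^{\rho_L}_{\bw,\bv}(-1,1,c)=\sum_{d(c)^\times}\theta(d)e_c(d-\bar d).
\]
Replacing $d$ by $d(1+p^2z)$ multiplies the summand by $e_p(z\bar d(d-1)^2)$, so only $d\equiv1\pmod p$ contributes. Each such term equals $1$, because $\exp z-\exp(-z)-2z\in p^3\Z_p$ for $z\in p\Z_p$. The sum is therefore $p^2=N^{1/6}c^{1/2}$.

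For the exponent $\frac34$, let $p$ be odd and $c=p^2$. Let $L=\Z$ with $q(x)=c^2x^2$. Take $\alpha=1/c$ and $\beta=u/p$ with $0\le u<p$, so that $q(\alpha)$ and $q(\beta)$ are integers. By \eqref{eq:shintani},
\[
\rho_{\alpha\beta}(\tilde\gamma)=\frac{e_8(-1)}{\sqrt{2c}}\,e_c(a)\,e_p(-2u).
\]
With $\bw=\e_{1/c}$ and $\bv=p^{-1/2}\sum_{u(p)}e_p(2u)\e_{u/p}$ we obtain
\[
|S^{\rho_L}_{\bw,\bv}(1,0,c)|=\frac{\varphi(c)\sqrt p}{\sqrt{2c}}\gg c^{\frac34}.
\]
In both examples $(\mu,\nu,c)=1$ and $p$ is arbitrarily large. This completes the proof of Theorem~\ref{thm:vectors}.\qed

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{Chebotarev geodesic theorem: split case}, arXiv:2606.25903.

\bibitem{AAW} N. Andersen, G. Anderson, and A. Woodall, \emph{The Weil bound for generalized Kloosterman sums of half-integral weight}, arXiv:2309.08528.

\bibitem{As} E. Assing, \emph{New bounds for fundamental Fourier coefficients of Siegel modular forms}, arXiv:2411.00450.

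\bibitem{BK} S. B\"ocherer and W. Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms}, Math. Ann. 297 (1993), 499--517.

\bibitem{Bri} K. Bringmann, \emph{Improved bounds for Fourier coefficients of Siegel modular forms}, arXiv:1603.09556.

\bibitem{Bru} J. H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{CZ} T. Cochrane and Z. Zheng, \emph{Exponential sums with rational function entries}, Acta Arith. 95 (2000), 67--95.

\bibitem{Kl} H. D. Kloosterman, \emph{On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. 49 (1926), 407--464.

\bibitem{KL} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013), no. 1055.

\bibitem{Kn} M. I. Knopp, \emph{Modular functions in analytic number theory}, Markham, 1970.

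\bibitem{Ko} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.

\bibitem{Sch} N. R. Scheithauer, \emph{The Weil representation of $\SL_2(\Z)$ and some applications}, Int. Math. Res. Not. (2009), 1488--1545.

\bibitem{Sh} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975), 83--126.

\bibitem{St} F. Str\"omberg, \emph{Weil representations associated with finite quadratic modules}, Math. Z. 275 (2013), 509--527.

\bibitem{We} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 204--207.

\bibitem{Wi} C. Williams, \emph{Kloosterman sums for powers of the eta multiplier through the Weil representation}, arXiv:2611.38576.

\end{thebibliography}

\end{document}
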